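# Long-Range Quantum Gravity Bounds for General Stationary Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the long-range quantum gravity picture of Cadoni, Tuveri and Sanna, Schwarzschild thermodynamics follows from a thermal equivalence principle and the saturation of one of three postulated bounds. We show that, once this principle is adopted, the bounds need not be postulated. Einstein's equations and the weak energy condition imply all three for any regular, stationary, asymptotically flat black hole, whatever matter surrounds it. Saturating any one of them forces the exterior to be Schwarzschild. This proves Visser's conjecture $T\le\hbar/\sqrt{4\pi A}$ with no symmetry beyond stationarity. We also obtain the sharp charged bound. For axisymmetric horizons, we show that the temperature is at most $3/(2\sqrt2)\approx1.061$ times that of the Kerr–Newman black hole with the same area, spin and charge.

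## 1. Introduction

The temperature of a black hole is set by its size, which suggests that its quantum degrees of freedom extend over the whole horizon. Dvali and Gomez developed this idea by treating the black hole as a maximally packed condensate of soft gravitons [1]. Cadoni, Tuveri and Sanna [2] combined it with the generalized thermal equivalence principle (GTEP) [3], which relates temperature to acceleration. They recovered Schwarzschild thermodynamics from the GTEP together with any one of classical criticality, quantum criticality and the holographic bound.

That derivation uses a spherical toy model in which the wavelength of the quanta is set equal to the horizon radius. The bounds are assumed, and Ref. [2] ends by asking whether their origin is informational or dynamical.

We will see that, for a general black hole, the three bounds amount to one inequality between the surface gravity $\kappa$ and the horizon area $A$, namely $\kappa^2A\le\pi$. Visser proved this inequality, with a charge correction, for static spherical black holes. He conjectured it for all stationary black holes obeying the dominant energy condition [4].

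The strongest result we know of is due to Yang [5]. It covers static black holes and axisymmetric ones with a $t$–$\phi$ reflection isometry. It assumes that a Bondi–Sachs chart covers the whole exterior, which excludes caustics, and the removal of this assumption is left open there. It contains no spin or charge term and does not classify the equality case.

In this paper we remove both the symmetry and the coordinate assumptions, determine the equality case, and include charge and spin. The central step is the inequality $\lambda\ge2\kappa/R$, where $R$ is the area radius and $\lambda$ is the principal eigenvalue of the horizon stability operator.

We use three existing ideas. The relation between $\lambda$ and cuts of constant ingoing expansion appears in Refs. [6,7]. Our focusing estimate is a stationary counterpart of the Willmore inequality of Borghini and Fogagnolo for static spacetimes [8]. Simon observed that $\lambda$ enters area inequalities like a cosmological constant [9], which lets us adapt the methods of Refs. [10,11]. Null focusing and area–charge inequalities have also recently been combined to study vacuum uniqueness [12,13].

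Section 2 formulates the bounds and states the results. Section 3 proves them, and Section 4 discusses their limits. We set $G=c=k_B=1$, so that $l_p^2=m_p^2=\hbar$.

## 2. Long-range bounds for stationary black holes

### 2.1 Criticality, the holographic bound and the GTEP

In an asymptotically flat spacetime, the GTEP assigns to a horizon a temperature $T$ and quanta of energy $\varepsilon$ and wavelength $\ell$ [2]:
$$
T=\frac{\hbar\kappa}{2\pi},\qquad \varepsilon=2\hbar\kappa,\qquad \ell=\frac{\hbar}{\varepsilon}.
$$
Let $R=\sqrt{A/4\pi}$. We do not assume $\ell=R$.

We take the energy of the quanta to be the horizon term of the Smarr formula, $E_H=\kappa A/4\pi$, which equals the mass for Schwarzschild. Their number is then $N=E_H/\varepsilon=R^2/2l_p^2$. The classical, packing and holographic bounds of Ref. [2] read
$$
\frac{2E_H}{R}\le1,\qquad N\le\frac{m_p^2}{2\varepsilon^2},\qquad N\le\frac{\ell^2}{2l_p^2}. \tag{1}
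$$
In the last one we have restored the factor $1/2$ needed for its equivalence with the second. The ADM mass cannot replace $E_H$, since Kerr already has $2M/R>1$.

Define
$$
\tau=\frac R\ell=2\kappa R .
$$
The ratios of left to right sides in Eq. (1) are $\tau$, $\tau^2$ and $\tau^2$. Each bound is therefore the statement $\tau\le1$, whereas the toy model sets $\tau=1$ from the start.

### 2.2 Assumptions and results

We consider a smooth four-dimensional spacetime with the following properties.

**(a) Stationarity and asymptotic flatness.** The spacetime is globally hyperbolic and has a complete Killing field $K$. It contains a closed end $\mathcal E=\mathbb R\times\{|\mathbf x|\ge\rho_0\}$, on which $K=\partial_t$ is future timelike and
$$
|g_{ab}-\mathrm{diag}(-1,1,1,1)|+|\mathbf x|\,|\partial g_{ab}|\to0\qquad(|\mathbf x|\to\infty). \tag{2}
$$
The exterior is $\mathcal D=I^-(\mathcal E)\cap I^+(\mathcal E)$.

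**(b) Regular horizon.** A component $\mathcal H$ of $\partial I^-(\mathcal E)\cap I^+(\mathcal E)$ is a smooth null hypersurface without expansion or shear. It is foliated by the $K$-translates of a compact, connected, orientable spacelike cut $\Sigma$. Write $K=\xi-\eta$ on $\mathcal H$, with $\xi$ future null and $\eta$ tangent to the cuts. Then $\nabla_\xi\xi=\kappa\xi$ with constant $\kappa>0$.

**(c) Energy condition.** Einstein's equations $G_{ab}=8\pi(T^{\rm em}_{ab}+T^{\rm m}_{ab})$ hold. Here $T^{\rm em}$ is a Maxwell stress tensor, possibly zero, and $T^{\rm m}$ obeys the weak energy condition.

Assumption (b) is the usual equilibrium structure, including the zeroth law; see Ref. [14] for general results on its validity. We do not require $\xi$ to extend to a Killing field. Only a neighbourhood of the horizon is needed in the interior. For Kerr–Newman one may take the ingoing chart $r>r_-$.

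Let $E_\perp$ and $B_\perp$ be the normal electric and magnetic fields on $\Sigma$. Define $Q=\big|\int_\Sigma(E_\perp+iB_\perp)\,dA\big|/4\pi$ and $q=Q^2/R^2$.

**Result 1.** *Under (a)–(c), $\Sigma$ is a sphere and*
$$
\tau\le1-q,\qquad\text{that is,}\qquad T\le\frac{\hbar}{4\pi R}\Big(1-\frac{Q^2}{R^2}\Big). \tag{3}
$$
*In particular, all three bounds (1) hold.*

**Result 2.** *One has $\tau=1$ if and only if $\mathcal D$ is a Schwarzschild exterior. If the Maxwell field is source-free, $\tau=1-q$ if and only if $\mathcal D$ is a Reissner–Nordström exterior of charge $Q$.*

**Result 3.** *Suppose also that the horizon data are axisymmetric, with angular momentum $J$, as specified in Sect. 3.4. Put $j=2J/R^2$. Then*
$$
\tau\le\tau_*:=2+q-\sqrt{(1+2q)^2+3j^2}. \tag{4}
$$
*Consequently $q^2+j^2<1$ and*
$$
T\le\frac{3}{2\sqrt2}\,T_{\rm KN}(A,J,Q), \tag{5}
$$
*where $T_{\rm KN}$ is the Kerr–Newman temperature.*

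The condition $q^2+j^2<1$ is the known area–spin–charge inequality [15]. Equation (4) strengthens it by a temperature term.

## 3. Black holes beyond the toy model

We first find a cut of the horizon whose ingoing light rays all have the same expansion. We then follow these rays back to infinity, which bounds the expansion from below. The Gauss–Bonnet theorem bounds it from above.

### 3.1 Black hole as a surface of constant expansion

Let $\gamma$ be the metric of the cuts and $\mathcal K$ their Gauss curvature. Let $k$ be their past-directed null normal with $g(k,\xi)=1$, and let $\theta$ be its expansion. Define $\omega$ and $\mu$ by
$$
\nabla_X\xi=\omega(X)\,\xi\quad(X\text{ tangent to }\mathcal H),\qquad \mu=-G_{ab}\xi^ak^b .
$$
On a null hypersurface without expansion or shear, the Raychaudhuri, Damour and cross-focusing equations are [16]
$$
R_{ab}\xi^a\xi^b=0,\qquad(\mathcal L_\xi\omega)(X)=X(\kappa)+R_{ab}\xi^aX^b, \tag{6}
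$$
$$
\xi(\theta)+\kappa\theta=\mathcal K-\operatorname{div}\omega-|\omega|^2-\mu . \tag{7}
$$
In Eq. (7), $\omega$ is pulled back to the cut.

*The sign of $\mu$.* Both stress tensors are non-negative on null vectors, so Eq. (6) gives $T^{\rm m}(\xi,\xi)=0$. Applying the weak energy condition to $\xi-\epsilon k$ and letting $\epsilon\to0^+$ gives $T^{\rm m}(\xi,k)\le0$. Adding the Maxwell contribution, we obtain
$$
\mu\ge E_\perp^2+B_\perp^2 . \tag{8}
$$

*Invariance of the horizon data.* The form $R_{ab}V^aV^b$ is non-negative on the null cone. If it vanishes at a null vector $V$, its derivative along the cone vanishes too. Hence
$$
R_{ab}V^aV^b=0\quad\Longrightarrow\quad R_{ab}V^aX^b=0\ \text{ for all }X\perp V. \tag{9}
$$
With Eq. (6), this gives $\mathcal L_\xi\omega=0$ and $G_{ab}\xi^b=-\mu\xi_a$ on $\mathcal H$.

Extend $\xi$ off $\mathcal H$ as a null field, and extend $\mu$ arbitrarily. The vector $Z^a=(G^{ab}+\mu g^{ab})\xi_b$ vanishes on $\mathcal H$. There its divergence is therefore $k(Z^a\xi_a)=k(G_{ab}\xi^a\xi^b)$. This is zero, because $G_{ab}\xi^a\xi^b$ attains its minimum on $\mathcal H$. The Bianchi identity now gives
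$$
0=\xi(\mu)+(G^{ab}+\mu g^{ab})\nabla_a\xi_b .
$$
The tensor in brackets annihilates $\xi$, so it is tangent to $\mathcal H$ in both indices. The tangential components of $\nabla_a\xi_b$ vanish, and thus $\xi(\mu)=0$.

We have shown that $\gamma$, $\omega$ and $\mu$ are invariant under $\xi$. They are also invariant under $K$, and hence under $\eta$.

*Choice of the cut.* Consider the stability operator on $\Sigma$,
$$
L=-\Delta-2\,\omega\cdot\nabla+\mathcal K-\operatorname{div}\omega-|\omega|^2-\mu .
$$
An elliptic operator of this form on a closed connected surface has a real principal eigenvalue $\lambda$, with a positive eigenfunction $\psi$ that is unique up to scale [17]. Any symmetry of $L$ maps $\psi$ to a multiple of itself with the same maximum, so it preserves $\psi$. In particular, $\eta(\psi)=0$.

With $\hat\omega=\omega+d\ln\psi$, the equation $L\psi=\lambda\psi$ becomes
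$$
\lambda=\mathcal K-\operatorname{div}\hat\omega-|\hat\omega|^2-\mu . \tag{10}
$$

Move each point of $\Sigma$ along $\xi$ by the parameter $\kappa^{-1}\ln\psi$, and call the new cut $\hat\Sigma$. Since $\eta(\psi)=0$, the field $\eta$ is tangent to $\hat\Sigma$ and its translates. Thus $\xi$ and $\kappa$ are unchanged, as are $\gamma$ and $\mu$. Since $\omega(\xi)=\kappa$, the pull-back of $\omega$ to $\hat\Sigma$ is $\hat\omega$.

For the new foliation $K(\theta)=0$, so Eq. (7) reads $\eta(\theta)+\kappa\theta=\lambda$. Evaluating this at the maximum and at the minimum of $\theta$, we find
$$
\theta=\lambda/\kappa\qquad\text{everywhere on }\hat\Sigma . \tag{11}
$$

### 3.2 Black hole as seen from infinity

We call *rays* the past-directed geodesics leaving $\hat\Sigma$ with tangent $k$ and affine parameter $s\ge0$. Along each ray $g(k,K)=1$.

Let $a(s)^2$ be the transverse area element of the rays, normalized by $a(0)=1$. Up to the first focal point, the Raychaudhuri equation gives
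$$
a''=-\tfrac12\big(|\sigma|^2+R_{ab}k^ak^b\big)a\le0,\qquad a'(0)=\theta/2, \tag{12}
$$
where $\sigma$ is the shear.

Some rays may form caustics. We keep only those that stay on $\mathcal N=\partial I^-(\hat\Sigma)$. Let $C_\rho$ be the cylinder $|\mathbf x|=\rho$, and let $\Gamma_\rho\subset\hat\Sigma$ consist of the points whose rays reach $C_\rho$ without leaving $\mathcal N$. These sets decrease with $\rho$. We will show that $\Gamma=\bigcap_\rho\Gamma_\rho$ is closed and that, for every $s\ge0$,
$$
a'(s)\ge0\ \text{ on }\Gamma,\qquad\int_\Gamma a'(s)^2\,dA\ge4\pi . \tag{13}
$$

*Every $K$-orbit in $\mathcal D$ meets a ray on $\mathcal N$.* Since $\hat\Sigma\subset I^+(\mathcal E)$ and $K$ is timelike on the connected end, each orbit in $\mathcal E$ lies in $I^-(\hat\Sigma)$ at early times. At late times it leaves $J^-(\hat\Sigma)$. Otherwise its future half, starting at a point $p$, would be imprisoned in the compact set $J^+(p)\cap J^-(\hat\Sigma)$.

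Every point of $\mathcal D$ lies chronologically between two points of $\mathcal E$, so both statements hold for all orbits in $\mathcal D$. Each such orbit therefore meets $\mathcal N$.

In a globally hyperbolic spacetime, every point of $\mathcal N\setminus\hat\Sigma$ is joined to $\hat\Sigma$ by a normal null geodesic that lies in $\mathcal N$ and has no earlier focal point [18]. For a point of $\mathcal D$, this geodesic cannot be the past extension of a horizon generator. If it were, the point would precede every cut, and its whole orbit would lie in $J^-(\hat\Sigma)$. The geodesic is therefore a ray.

*Compactness.* Fix $\rho$, and choose a constant-time sphere $S\subset C_\rho$ early enough to lie in $I^-(\hat\Sigma)$. The ray segments from $\Gamma_\rho$ to $C_\rho$ lie in the compact set $J^+(S)\cap J^-(\hat\Sigma)$.

Every ray leaves this set at a finite parameter. By continuity and the compactness of $\hat\Sigma$, the first exit parameters are uniformly bounded. Hence so are the parameters $s_\rho$ of arrival at $C_\rho$.

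A limit of these segments stays in the same compact set. It cannot be inextendible there, so it exists up to the limiting parameter and reaches $C_\rho$ on $\mathcal N$. Thus $\Gamma_\rho$ and $\Gamma$ are closed.

*The far zone.* Given a small $\delta>0$, choose $\rho_1$ so that the left side of Eq. (2) is below $\delta$ for $|\mathbf x|\ge\rho_1$. In that region, the null condition, the normalization $g(k,K)=1$ and the geodesic equation give
$$
\dot t=-1+O(\delta),\qquad|\dot{\mathbf x}|=1+O(\delta),\qquad\frac{d^2}{ds^2}|\mathbf x|^2=2+O(\delta).
$$
A ray that reaches $C_{\rho_1}$ thus moves outwards for ever. Integrating the last equation, and using the uniform bound on $s_{\rho_1}$, we find for all sufficiently large $\rho$ that
$$
s_\rho=(1+O(\delta))\rho,\qquad \frac{d|\mathbf x|}{ds}(s_\rho)=1+O(\delta),
$$
uniformly on $\Gamma_\rho$. The tangential velocity at $C_\rho$ is then $O(\sqrt\delta)$.

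The map sending a point of $\hat\Sigma$ to its arrival position $\mathbf x(s_\rho)$ is smooth near $\Gamma_\rho$. By the first step, it maps $\Gamma_\rho$ onto the sphere of radius $\rho$.

A variation $X=(X^t,\mathbf X)$ of the arrival point is tangent to $C_\rho$ and orthogonal to $k$. Hence $X^t=O(\sqrt\delta)|\mathbf X|$ and $g(X,X)=(1+O(\delta))|\mathbf X|^2$. The Jacobian of the map is therefore $(1+O(\delta))\,a(s_\rho)^2$, and the area formula gives
$$
4\pi\rho^2\le(1+O(\delta))\int_{\Gamma_\rho}a(s_\rho)^2\,dA .
$$

*The limit.* Fix $s$, and take $\rho'$ so large that $s_{\rho'}>s$ on $\Gamma_{\rho'}$. For $\rho>\rho'$, concavity gives $a(s_\rho)\le a(s)+a'(s)_+\,s_\rho$ on $\Gamma_\rho$, where the subscript $+$ denotes the positive part. Dividing the area inequality by $\rho^2$, and letting first $\rho\to\infty$ and then $\delta\to0$, we obtain
$$
4\pi\le\int_{\Gamma_{\rho'}}a'(s)_+^2\,dA .
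$$
Now let $\rho'\to\infty$. On $\Gamma$, the function $a$ is positive and concave on a half-line, so $a'\ge0$. This proves Eq. (13).

At $s=0$, Eqs. (11)–(13) give $\theta>0$ and $\theta^2A\ge16\pi$. Equivalently,
$$
\boxed{\ \lambda\ge\frac{2\kappa}{R}\ } \tag{14}
$$
This step has used only the null energy condition.

### 3.3 Black hole as a critical system

Integrating Eq. (10) and using the Gauss–Bonnet theorem, we get
$$
\lambda A=2\pi\chi(\Sigma)-\int_\Sigma\big(|\hat\omega|^2+\mu\big)\,dA .
$$
Since $\lambda>0$ and $\mu\ge0$, the cut is a sphere. Equation (8) and the Cauchy–Schwarz inequality give $\int\mu\,dA\ge4\pi q$. Therefore
$$
\tau\le\lambda R^2\le1-q-\frac1{4\pi}\int_\Sigma|\hat\omega|^2\,dA, \tag{15}
$$
which proves Result 1.

Suppose now that $\tau=1-q$ and that the Maxwell field is source-free. This also covers $\tau=1$, because in that case we may absorb $T^{\rm em}$ into $T^{\rm m}$.

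*The rays.* Equality in Eq. (15) gives $\hat\omega=0$, $\mu=Q^2/R^4$ and $\theta=2/R$. Equation (10) then gives $\mathcal K=1/R^2$, so the cut is round.

On $\Gamma$ we have $0\le a'\le1/R$. Equation (13) forces $\Gamma$ to have full measure, so $\Gamma=\hat\Sigma$ because it is closed. It also forces $a'\equiv1/R$. By Eq. (12), all rays are shear-free and have $R_{ab}k^ak^b=0$.

*The metric.* Put $r=R+s$, label the translates of $\hat\Sigma$ by $v$, and keep the angles $x^A$ constant along $\xi$ and along the rays. In these Gaussian null coordinates the metric pulls back, for all $r\ge R$, to
$$
-F\,dv^2+2\,dv\,dr+r^2\Omega_{AB}(dx^A-U^Adv)(dx^B-U^Bdv).
$$
Here $\Omega$ is the unit round metric, and $K=\partial_v-\eta^A(x)\partial_A$. At $r=R$ we have $F=U^A=0$, and also $\partial_rU^A=0$ because $\hat\omega=0$.

By Eq. (9), $R_{rA}=0$. This equation reads $\partial_r(r^4\partial_rU^A)=0$, so $U^A\equiv0$.

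For the null vector $l=\partial_v+\frac12F\partial_r$ we then have
$$
R_{ab}l^al^b=\frac{\Delta_\Omega F}{2r^2}-\frac{\partial_vF}{r},\qquad\partial_vF=\eta(F).
$$
This function is non-negative. Its integral over each sphere is zero because $\eta$ is Killing, so it vanishes. Multiplying by $F$ and integrating shows that $F$ is constant on each sphere. Hence $F=F(r)$.

Along every ray, $g(K,K)=-F+r^2|\eta|_\Omega^2$ tends to $-1$. A vector field on a sphere has a zero, so this requires $\eta\equiv0$.

*The matter.* The Maxwell stress tensor vanishes on both $k$ and $l$, so the electric and magnetic fields are radial. The source-free Maxwell equations then make them Coulomb fields.

Write $F=1-2M(r)/r+Q^2/r^2$. The remaining matter has density $\varrho=M'/4\pi r^2$ and tangential pressure $p$, with
$$
\varrho+p=-\tfrac12\,r\varrho' .
$$
The weak energy condition makes $\varrho$ non-negative and non-increasing. Also $\varrho(R)=0$, since $\mu=Q^2/R^4$. Thus $\varrho\equiv0$ and $F=(1-R/r)(1-qR/r)$, which is the Reissner–Nordström metric.

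*The whole exterior.* The rays meet every orbit in $\mathcal D$, so the region $r>R$ covers $\mathcal D$. In this region $K$ is timelike, so each of its points communicates with the end in both time directions and lies in $\mathcal D$.

A timelike orbit meets the achronal set $\mathcal N$ only once, and distinct rays that remain on $\mathcal N$ cannot cross. The coordinate map is therefore injective, and is an isometry onto $\mathcal D$.

Conversely, this metric has $\tau=RF'(R)=1-q$. Result 2 follows.

Saturation of any bound in Eq. (1) thus gives $M=R/2$ and $T=\hbar/4\pi R$. Integrating $dM=T\,dS$ gives $S=\pi R^2/l_p^2$. Spherical symmetry and the absence of surrounding matter are now consequences of criticality.

### 3.4 Rotating black holes as subcritical systems

We call the horizon data axisymmetric if $\gamma,\omega,\mu,E_\perp,B_\perp$ are invariant under a rotation $\partial_\phi$ of $\Sigma$. When $\eta\ne0$, this is automatic for $\gamma,\omega,\mu$ by Sect. 3.1, since a nonzero Killing field on a sphere generates a rotation. No axisymmetry of the exterior is needed.

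The argument below adapts the convexity proof of Bryden and Khuri [11], with $\lambda$ in place of their cosmological constant. We give it in full because our spacetime has no cosmological constant.

*Potentials.* Choose coordinates with $z\in[-1,1]$ in which
$$
\gamma=R^2\Big(\frac{dz^2}{P}+P\,d\phi^2\Big),\qquad P(\pm1)=0,\qquad P'(\pm1)=\mp2 .
$$
Then $\mathcal K=-P''/2R^2$. The function $w=\omega(\partial_\phi)=\hat\omega(\partial_\phi)$ is smooth in $z$ and vanishes at the poles. Define a complex function $\zeta$ and a real function $y$ by
$$
\zeta'=R(E_\perp+iB_\perp),\qquad y'=w+\operatorname{Im}(\bar\zeta\zeta'),
$$
with $\zeta(-1)=-\zeta(1)$ and $y(-1)=-y(1)$. Then $|\zeta(1)|^2=q$.

We set $J=R^2y(1)/2$, so that $y(1)=j$. With the appropriate orientation of $z$, this is, up to sign, the usual horizon angular momentum including its electromagnetic part [11]. The proof holds for either orientation.

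Multiply Eq. (10) by $f(z)^2$, integrate by parts, and complete the square in the meridional component of $\hat\omega$. With Eq. (8), this gives
$$
\int_{-1}^1\Big[Pf'^2-\Big(\frac{P''}2+\frac{w^2}P+|\zeta'|^2\Big)f^2\Big]dz\ \ge\ \lambda R^2\int_{-1}^1f^2\,dz . \tag{16}
$$
We will deduce from this inequality alone that $\lambda R^2\le\tau_*$.

*A comparison solution.* Assume first that $q^2+j^2\le1$, so that $0\le\tau_*\le1$. Put $b=j/(1+q-\tau_*/3)$. The definition of $\tau_*$ implies
$$
b^2(1+q-\tau_*/3)=1-q-\tau_* . \tag{17}
$$
Define
$$
D=1+b^2z^2,\qquad h=(1-z^2)\Big[1+b^2-\tfrac13b^2\tau_*(1-z^2)\Big].
$$

Regard $\Psi=(P,y,\zeta)$ as a curve in the complex hyperbolic plane, with metric
$$
du^2+e^{4u}\big(dy-\operatorname{Im}(\bar\zeta\,d\zeta)\big)^2+e^{2u}|d\zeta|^2,\qquad P=e^{-2u}.
$$
This space is complete, simply connected and negatively curved. The coefficients $e^{4u}$ and $e^{2u}$ increase with $u$, so the Hessian of $u$ is non-negative and $1/P$ is convex. The integral of
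$$
\mathcal L[\Psi]=h\Big(|\Psi'|^2+\frac{\tau_*}P\Big)=h\Big(\frac{P'^2}{4P^2}+\frac{w^2}{P^2}+\frac{|\zeta'|^2+\tau_*}{P}\Big)
$$
over a compact subinterval of $(-1,1)$ is therefore convex along geodesic homotopies. Its Euler–Lagrange equations are
$$
\Big(\frac{hw}{P^2}\Big)'=0,\qquad\Big(\frac{h\zeta'}P\Big)'=\frac{2ihw}{P^2}\,\zeta',
$$
$$
\frac12\Big(\frac{hP'}P\Big)'+\frac{2hw^2}{P^2}+\frac hP\big(|\zeta'|^2+\tau_*\big)=0 . \tag{18}
$$

They are solved by the extremal Kerr–Newman–de Sitter horizon data $\Psi_0$:
$$
P_0=\frac hD,\qquad\zeta_0=\zeta(1)\,\frac{z-ib}{1-ibz},\qquad y_0=\frac{bz}D\Big[(1+b^2)(1+q)-\frac{\tau_*}3(b^2+z^2)\Big].
$$
Indeed, $\zeta_0'=\zeta(1)(1+b^2)/(1-ibz)^2$, and Eq. (17) gives $w_0=bP_0/D$. The first two equations follow directly. Equation (18) becomes
$$
\tfrac12Dh''+b^2(h-zh')+q(1+b^2)^2+\tau_*D^2=0 .
$$
Its $z^2$ and $z^4$ coefficients vanish identically, and its constant term vanishes by Eq. (17). Moreover, $y_0$ and $\zeta_0$ agree with $y$ and $\zeta$ at both poles.

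*Comparison.* Apply convexity on $[-1+\epsilon,1-\epsilon]$. Since $\Psi_0$ is critical, $\int(\mathcal L[\Psi]-\mathcal L[\Psi_0])\,dz$ is bounded below by two boundary terms. Each has modulus at most $2h|\Psi_0'|\operatorname{dist}(\Psi,\Psi_0)$.

The factor $h|\Psi_0'|$ is bounded. To estimate the distance, put $Y=y-y_0-\operatorname{Im}(\bar\zeta_0\zeta)$. Moving first linearly in $(y,\zeta)$ and then in $P$ gives
$$
\operatorname{dist}(\Psi,\Psi_0)\le\frac{|Y|}{P_0}+\frac{|\zeta-\zeta_0|}{\sqrt{P_0}}+\frac12\Big|\ln\frac P{P_0}\Big| .
$$
At the ends of the interval, $P_0$ is comparable to $\epsilon$, $P/P_0\to1$ and $\zeta-\zeta_0=O(\epsilon)$. Furthermore,
$$
Y'=w-w_0+\operatorname{Im}\big[(\bar\zeta-\bar\zeta_0)(\zeta'+\zeta_0')\big]=O(\epsilon),
$$
and $Y(\pm1)=0$, so $Y=O(\epsilon^2)$. The boundary terms vanish in the limit, and
$$
\int_{-1}^1\big(\mathcal L[\Psi]-\mathcal L[\Psi_0]\big)\,dz\ge0 . \tag{19}
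$$

Now choose $f=\sqrt{h/P}$, which is smooth and positive on $[-1,1]$. Let $\mathcal I[\Psi]$ be the left side of Eq. (16) minus $\tau_*\int f^2dz$. Its integrand equals
$$
\frac{h'^2}{4h}-\mathcal L[\Psi]-\frac12\Big(\frac{hP'}P\Big)' .
$$
At the poles $hP'/P\to h'$, independently of $P$. Equation (19) thus gives $\mathcal I[\Psi]\le\mathcal I[\Psi_0]$.

For $\Psi_0$ we have $f=\sqrt D$, and Eq. (18) reduces the integrand to $(b^2zP_0)'$. Hence $\mathcal I[\Psi_0]=0$. Together with Eq. (16), this proves $\lambda R^2\le\tau_*$.

It remains to exclude $q^2+j^2>1$. Replacing $(w,\zeta)$ by $(\alpha w,\sqrt\alpha\,\zeta)$, with $0<\alpha<1$, preserves Eq. (16) and multiplies $q$ and $j$ by $\alpha$. We could thus reach $q^2+j^2=1$, where $\tau_*=0$, contradicting $\lambda>0$. Equation (14) now gives Eq. (4).

*Comparison with Kerr–Newman.* Put $d=1-q^2-j^2$, $B=2+q$ and $W=\sqrt{(1+2q)^2+3j^2}$. Then
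$$
\tau_*=B-W=\frac{3d}{B+W},\qquad\tau_{\rm KN}=\frac d{\sqrt{(1+q)^2+j^2}} .
$$
Since $\tau_*\ge\tau>0$, we have $d>0$. Since $B+W\ge3$, we also have $\tau_*^2\le\tau_*\le d$. It follows that
$$
(B+W)^2=4B^2-6d-\tau_*^2\ \ge\ 16(1+q)-8d=8\big[(1+q)^2+j^2\big].
$$
This is $\tau_*\le3\tau_{\rm KN}/(2\sqrt2)$, and completes the proof of Result 3.

The bound $\tau_*$ equals $\tau_{\rm KN}$ when $j=0$ and on the extremal locus. For $q=0$, both are $1-\frac32j^2+O(j^4)$, so the leading spin correction is also sharp.

## 4. Conclusions

Given the GTEP, the criticality and holographic bounds of Ref. [2], in the form (1), have a dynamical origin. Matter can only focus light, so rays arriving from the whole sky must have a minimum convergence at the horizon. The curvature of the horizon limits the product of that convergence with the surface gravity. Together these facts prevent the wavelength of the quanta from being shorter than the horizon radius.

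We have also found the exact range of validity of the critical description. Among the black holes considered here, only Schwarzschild is critical. Charge, spin or any surrounding matter makes all three bounds strict.

The main caveat is that our proofs concern classical geometry. The interpretation of $N$ and $\varepsilon$ in terms of quanta is taken from Refs. [1,2] and is not derived. Quantum fields can violate assumption (c), and we have not treated a nonzero cosmological constant. Equation (14) shows that the horizon is strictly stable as a marginally trapped surface, but it does not establish the dynamical stability of a condensate.

Finally, we have not shown that the constant in Eq. (5) is optimal. The best constant lies between $1$ and $3/(2\sqrt2)$. Whether it equals $1$, so that Kerr–Newman is exactly the hottest black hole of given area, spin and charge, remains open.
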